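\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cts}{^{\mathrm{cts}}}
\newcommand{\disc}{^{\mathrm{disc}}}
\newcommand{\pyk}{^{\mathrm{pyk}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\shape}{\hat{\Pi}^{S}_{(\infty,1)}(\mathcal{X})}
\newcommand{\IPyk}{\mathbf{Pyk}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Psh}{Psh}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pyk}{Pyk}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tot}{Tot}

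\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title{Pro-\'etale exodromy via coproducts of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wolf's theorem that the pyknotification of a spectral $\infty$-topos is the $\infty$-category of continuous functors from its profinite stratified shape to pyknotic spaces. The proof rests on the fact that a continuous family of points over an extremally disconnected set is a retract of a coproduct of single points. This allows us to check everything on stalks.
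\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Main results}

Let $S$ be a spectral topological space and let $\cX$ be a spectral $S$-stratified $\infty$-topos, for instance the \'etale $\infty$-topos of a qcqs scheme. Barwick, Glasman and Haine \cite{BGH} attach to $\cX$ a pro-$\infty$-category $\shape$, its \emph{profinite stratified shape}. Viewing it as a pyknotic $\infty$-category, they describe the constructible objects of $\cX$ by the \emph{exodromy equivalence}
\[
	\cX^{S\text{-}\mathrm{constr}} \simeq \Fun\cts\big(\shape,\cS_\pi\disc\big).
\]
Wolf extended this to the \emph{pyknotification} $\cX\pyk$, which consists of the hypersheaves on $\Pro(\cX^{S\text{-}\mathrm{constr}})$ for the effective epimorphism topology. The coefficients then become the pyknotic $\infty$-category $\IPyk(\cS)\colon K\mapsto \Pyk(\cS)_{/K}$. The purpose of this paper is to give a simpler proof of his theorem, in its full generality:

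\begin{theorem}[{\cite[Theorem 1.1]{Wolf}}]\label{thm:main}
For every spectral $S$-stratified $\infty$-topos $\cX$, the exodromy equivalence extends to an equivalence of $\infty$-topoi
\[
	\cX\pyk \xrightarrow{\ \simeq\ } \Fun\cts\big(\shape,\IPyk(\cS)\big).
\]
\end{theorem}

For the \'etale $\infty$-topos of a qcqs scheme $X$, the stratified shape is the Galois category $\Gal(X)$. The pyknotification is the hypercomplete pro-\'etale $\infty$-topos of \cite{BS}, by \cite[Example 7.1.7]{Ultra} and \cite[Proposition 3.3.8]{Pyk}. So, as in \cite{Wolf}, the theorem specializes as follows:

\begin{corollary}
If $X$ is a qcqs scheme, then $X_{\textup{pro\'et}}^{\mathrm{hyp}} \simeq \Fun\cts(\Gal(X),\IPyk(\cS))$.
\end{corollary}

Two approaches to such statements are in the literature. Wolf proves a continuous straightening theorem and uses continuous twisted arrow categories to cover every continuous functor by pro-constructible ones. He then shows that the latter are coherent and applies Lurie's recognition theorem for hypercomplete locally coherent $\infty$-topoi.

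The second approach is due to van Dobben de Bruyn \cite{vDdB}. It treats schemes rather than spectral $\infty$-topoi, but allows more general coefficients and cardinal bounds. He regards continuous functors as presheaves on the Grothendieck construction of $\Gal(X)$. Using cosheaves and Henselizations along profinite sets, he identifies this category with a basis of the pro-\'etale site, formed by w-strictly local schemes. This is a geometric counterpart of Lurie's classification of weakly projective pro-objects \cite[Theorem 6.3.14]{Ultra}; see also \cite[Theorem 3.38]{Mair}. Mair and Ye extend Lurie's classification to $\infty$-categories and deduce an exodromy theorem from it \cite[Theorems 5.20 and 7.4]{MY}. Their theorem concerns the extensive topology and all profinite families of points, and is a different statement from Theorem~\ref{thm:main} (compare \cite[Remark 7.3]{MY}).

From \cite{vDdB} we take the plan of comparing the two sides on the Grothendieck construction, and the remark that over extremally disconnected sets only finite coproducts matter. Our simplification is that no classification of weakly projective or w-strictly local objects is needed. Every object of the Grothendieck construction is a retract of a coproduct of points. As a result, full faithfulness comes down to the Yoneda lemma, a pro-object is covered by the coproduct of all its points, and lifting problems are solved one point at a time. We also need no continuous straightening, no coherence arguments, and no recognition or basis theorem for hypersheaves. The use of coproducts of points among pro-objects comes from Lurie's treatment of ultraproducts \cite[\S\S 6--8]{Ultra}. Families of points of a spectral $\infty$-topos over a Stone--\v{C}ech compactification are studied by Haine \cite[\S 1.2 and Lemma A.38]{Haine}.

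\subsection*{Technical Outline}

In the second section we prove two compactness lemmas and deduce that the effective epimorphisms of pro-constructible objects are the maps that are surjective on stalks. In the third section we introduce the Grothendieck construction, prove the statement about coproducts of points (Proposition~\ref{prop:points}), and use it to embed the Grothendieck construction into pro-constructible objects. Theorem~\ref{thm:main} follows in the fourth section, and the fifth records a consequence.

Besides the exodromy equivalence, which is part of the statement, we only use general facts about $\infty$-categories and sheaves. They are recalled where they are needed. No result of \cite{Wolf}, \cite{vDdB} or \cite{MY} is assumed.

\subsection*{Set theoretic conventions}

As in \cite{Pyk} and \cite{Wolf}, the words \emph{tiny} and \emph{small} refer to two strongly inaccessible cardinals $\delta_0<\delta_1$. The spectral $\infty$-topos $\cX$ is a $\delta_0$-$\infty$-topos. Pro-objects are indexed by tiny directed sets, which is no restriction \cite[\S 5.3.1]{HTT}. Presheaves take values in the $\infty$-category $\cS$ of small spaces, and $\Proj$ is the category of tiny extremally disconnected profinite sets. For a tiny set $A$, the Stone--\v{C}ech compactification $\beta A$ belongs to $\Proj$.

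\section{Pro-objects and their Stalks}

We call a map of spaces \emph{surjective} if it is surjective on $\pi_0$. A \emph{partition} of a profinite set is a decomposition into finitely many disjoint clopen subsets.

\begin{recollection}
A pyknotic space or $\infty$-category is a functor from $\Proj\op$ to $\cS$ or $\Cat_\infty$ that preserves finite products. An $\infty$-category $\cB$ has an associated discrete pyknotic $\infty$-category
\[
	\cB\disc(K)=\colim_P \cB^P,
\]
where $P$ runs through the partitions of $K$ \cite[Construction 13.3.10]{BGH}. We call $\cB$ \emph{$\pi$-finite} if it has finitely many equivalence classes of objects and its mapping spaces lie in the $\infty$-category $\cS_\pi$ of $\pi$-finite spaces.
\end{recollection}

The next two lemmas are known (compare \cite[Appendix E]{SAG} and \cite{Haine}). We include their short proofs.

\begin{lemma}\label{lem:beta}
Let $\cB$ be a $\pi$-finite $\infty$-category and $A$ a tiny set. Then the restriction functor $\cB\disc(\beta A)\to\cB^A$ is an equivalence.
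\end{lemma}
\begin{proof}
The functor is $\colim_P\cB^P\to\cB^A$, where $P$ runs through the finite partitions of $A$. If $\cB$ is a finite set, this is a bijection.

Let $\cB$ be a $\pi$-finite space. Homotopy groups commute with products and filtered colimits, so the case of finite sets gives a bijection on $\pi_0$, and on $\pi_n$ at every constant base point. An arbitrary base point of the source becomes constant after splitting $A$ into finitely many pieces, so the map is an equivalence.

In general, apply this to the $\pi$-finite spaces $\map(\Delta^n,\cB)$ for $n=0,1$. The functors $\map(\Delta^n,-)$ preserve products and filtered colimits, and jointly detect equivalences.
\end{proof}

\begin{lemma}\label{lem:nonempty}
An inverse system $(Z_\alpha)_{\alpha\in A}$ of nonempty $\pi$-finite spaces over a tiny directed set has nonempty limit.
\end{lemma}
\begin{proof}
We adapt the classical ultrafilter argument. Put $A_\alpha=\{\gamma\in A\mid\gamma\geq\alpha\}$. The presheaf $\alpha\mapsto A_\alpha$ on $A$ is the coproduct of all representable presheaves. Hence a choice of one point in each $Z_\gamma$ gives a natural transformation $A_\alpha\to Z_\alpha$. By Lemma~\ref{lem:beta}, restriction is an equivalence
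\[
	\map_{\Pyk(\cS)}(\beta A_\alpha,Z_\gamma\disc)\simeq\map_{\cS}(A_\alpha,Z_\gamma),
\]
natural in $\alpha$ and $\gamma$. Taking ends, we see that our transformation extends to a natural transformation $\beta A_\alpha\to Z_\alpha\disc$. Evaluating at the point and passing to limits gives a map from the set $\bigcap_\alpha\beta A_\alpha\subseteq\beta A$ to $\lim_\alpha Z_\alpha$. This set is nonempty because $\beta A$ is compact.
\end{proof}

\begin{recollection}\label{rec:exodromy}
The shape $\shape$ is given by an inverse system $(\cC_i)_{i\in I}$ of $\pi$-finite $\infty$-categories, and the corresponding pyknotic $\infty$-category is $\cC=\lim_i\cC_i\disc$. Write $\cX_0=\cX^{S\text{-}\mathrm{constr}}$. The exodromy theorem \cite[Theorem 0.4.7 and Lemma 13.6.1]{BGH} provides equivalences
\begin{equation}\label{eq:exodromy}
	\cX_0\simeq\Fun\cts(\cC,\cS_\pi\disc)\simeq\colim_i\Fun(\cC_i,\cS_\pi).
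\end{equation}
Each $\Fun(\cC_i,\cS_\pi)$ is a bounded $\infty$-pretopos, and filtered colimits of bounded $\infty$-pretopoi are computed in $\Cat_\infty$ \cite[Proposition A.8.3.1]{SAG}. So \eqref{eq:exodromy} is a colimit of bounded $\infty$-pretopoi. In particular every object of $\cX_0$ is truncated, and every morphism factors functorially as an effective epimorphism followed by a monomorphism \cite[Proposition A.6.2.1]{SAG}.

By a \emph{point} we mean an object $x=(x_i)$ of $\cC(*)=\lim_i\cC_i$. If $F\in\cX_0$ comes from $F_i\colon\cC_i\to\cS_\pi$, its \emph{stalk} at $x$ is $F_x=F_i(x_i)$. The stalk functor $\cX_0\to\cS_\pi$ is induced by the evaluations at the $x_i$. It therefore preserves finite limits, finite coproducts and effective epimorphisms.
\end{recollection}

\begin{para}\label{par:stalks}
The $\infty$-category $\Pro(\cX_0)$ is opposite to that of left exact functors from $\cX_0$ to tiny spaces, via $T\mapsto\map(T,-)$. Cofiltered limits of pro-objects correspond to objectwise filtered colimits of functors. We define the stalk of a pro-object $T=\lim_\alpha T_\alpha$ by $T_x=\lim_\alpha (T_\alpha)_x$. Finite limits and finite coproducts of pro-objects are computed levelwise, and both commute with cofiltered limits of spaces. Thus $T\mapsto T_x$ preserves finite limits and finite coproducts.
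\end{para}

A morphism of pro-objects is an \emph{effective epimorphism} if it exhibits its target as the colimit of its \v{C}ech nerve.

\begin{proposition}\label{prop:epis}
A morphism $f\colon T'\to T$ in $\Pro(\cX_0)$ is an effective epimorphism if and only if $f_x$ is surjective for every point $x$.
\end{proposition}
\begin{proof}
Write $f$ as an inverse limit of morphisms $T'_\alpha\to T_\alpha$ in $\cX_0$ \cite[Proposition 5.3.5.15]{HTT}. Factor these into effective epimorphisms $g_\alpha\colon T'_\alpha\to U_\alpha$ and monomorphisms $U_\alpha\to T_\alpha$. In the limit we get $f\simeq m\circ g$, where $m\colon U\to T$ is a monomorphism.

\emph{Step 1: $g$ is an effective epimorphism.} This is the argument of \cite[Proposition E.5.5.3]{SAG} and \cite[Lemma 2.5]{Wolf}. The \v{C}ech nerve $N_\bullet$ of $g$ is the limit of the \v{C}ech nerves $N_{\alpha,\bullet}$ of the $g_\alpha$. Any $F\in\cX_0$ is $n$-truncated for some $n$. Totalizations of $n$-truncated spaces are computed by a fixed finite limit, so they commute with filtered colimits. Hence
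\[
	\map(U,F)\simeq\colim_\alpha\Tot\map(N_{\alpha,\bullet},F)\simeq\Tot\map(N_\bullet,F).
\]
Passing to limits, we get $\map(U,F)\simeq\Tot\map(N_\bullet,F)$ for every pro-object $F$.

\emph{Step 2: $g$ is surjective on stalks.} Each fiber of $g_x$ is an inverse limit of fibers of the maps $(g_\alpha)_x$. These are nonempty and $\pi$-finite, so Lemma~\ref{lem:nonempty} applies.

The morphisms $f$ and $g$ have the same \v{C}ech nerve. So by Step 1, $f$ is an effective epimorphism if and only if $m$ is an equivalence. By Step 2, $f$ is surjective on stalks if and only if $m$ is. It remains to show the following.

\emph{Step 3: if $m$ is surjective on stalks, then it is an equivalence.} Fix $\alpha$, and for $\gamma\geq\alpha$ consider the monomorphism $m_\gamma\colon T_\gamma\times_{T_\alpha}U_\alpha\to T_\gamma$. We claim that some $m_\gamma$ is an equivalence.

Let $\Omega$ be the profinite set $\lim_i\pi_0(\cC_i^\simeq)$. Every element of $\Omega$ is the class of a point, by Lemma~\ref{lem:nonempty} applied to the corresponding components of the $\cC_i^\simeq$. Represent $m_\gamma$ by a morphism in some $\Fun(\cC_i,\cS_\pi)$. Let $\Omega_\gamma\subseteq\Omega$ be the preimage of the set of objects of $\cC_i$ at which this morphism is not an equivalence. Then $\Omega_\gamma$ is clopen. It contains the class of $x$ if and only if the complement $W_\gamma(x)\subseteq (T_\gamma)_x$ of the image of $(m_\gamma)_x$ is nonempty.

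The space $W_\gamma(x)$ is the preimage of $W_\alpha(x)$. So the $W_\gamma(x)$ form an inverse system, and the $\Omega_\gamma$ decrease. An element of $\lim_\gamma W_\gamma(x)$ would be an element of $T_x$ outside the image of $m_x$. Lemma~\ref{lem:nonempty} therefore shows that for each $x$ some $W_\gamma(x)$ is empty. Thus $\bigcap_\gamma\Omega_\gamma=\emptyset$, and by compactness some $\Omega_\gamma$ is empty. This $\Omega_\gamma$ is the inverse limit, over $i'\geq i$, of the finite sets of classes of objects of $\cC_{i'}$ at which our representative of $m_\gamma$ is not an equivalence. One of these sets must be empty, which proves the claim.

It follows that every projection $T\to T_\alpha$ factors through $U_\alpha$. Each space of such factorizations is contractible, and hence so is their limit. So the monomorphism $m$ has a section and is an equivalence.
\end{proof}

\begin{recollection}\label{rec:topology}
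A sieve on $T\in\Pro(\cX_0)$ is covering for the \emph{effective epimorphism topology} if it contains a finite family $\{T_k\to T\}$ such that $\coprod_kT_k\to T$ is an effective epimorphism. By \ref{par:stalks} and Proposition~\ref{prop:epis}, this means that the family is jointly surjective on every stalk. Such families are stable under pullback and composition, so this is indeed a topology. By definition,
\[
	\cX\pyk=\Sh^{\mathrm{hyp}}_{\mathrm{eff}}(\Pro(\cX_0)).
\]
\end{recollection}

\section{Coproducts of Points}

\begin{construction}\label{con:E}
Let $\cE\op\to\Proj\op$ be the cocartesian fibration classified by $\cC$. An object of $\cE$ is a pair $(K,x)$ with $K\in\Proj$ and $x\in\cC(K)$, and
\begin{equation}\label{eq:maps}
	\map_\cE\big((K,x),(L,y)\big)\simeq\coprod_{f\colon K\to L}\map_{\cC(K)}(f^*y,x).
\end{equation}
We identify a point $x$ with the object $(*,x)$. For $(L,y)\in\cE$ and $l\in L$, we write $y(l)$ for the point obtained by restricting $y$ to $l$.

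Since $\cC$ preserves finite products, \eqref{eq:maps} shows that a partition $K=\coprod_kK_k$ exhibits $(K,x)$ as the coproduct of the objects $(K_k,x|_{K_k})$. We call this a \emph{partition} of $(K,x)$. Every finite family in $\cE$ has a coproduct of this form. For $U\subseteq L$ clopen, the pullback of $(U,y|_U)$ along a morphism $(K,x)\to(L,y)$ over $f$ is $(f^{-1}U,x|_{f^{-1}U})$. So finite coproducts in $\cE$ are disjoint and stable under pullback, that is, $\cE$ is \emph{extensive}.
\end{construction}

\begin{recollection}\label{rec:extensive}
Let $\Psh_\Sigma(\cE)\subseteq\Psh(\cE)$ consist of the presheaves that carry finite coproducts to products. Since $\cE$ is extensive, these are the sheaves for the topology whose covering families are the partitions, and $\Psh_\Sigma(\cE)$ is a hypercomplete $\infty$-topos \cite[Lemmas 2.4 and 2.6]{BH}. We write $L_\Sigma$ for the sheafification functor.
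\end{recollection}

The following translation also underlies \cite[\S 3]{Wolf} and \cite[\S 3.1]{vDdB}.

\begin{lemma}\label{lem:cts}
There is an equivalence $\Psh_\Sigma(\cE)\simeq\Fun\cts(\cC,\IPyk(\cS))$. The continuous functor attached to $G$ sends $x\in\cC(K)$ to the pyknotic space over $K$ whose sections over $f\colon K'\to K$ are $G(K',f^*x)$.
\end{lemma}
\begin{proof}
By the Yoneda lemma, the maps $(x,f)\mapsto f^*x$ exhibit $\cC$ as the coend of the functors $\cC(K)\times\Hom(-,K)$. The total $\infty$-category of a cocartesian fibration is naturally a weighted colimit of the functor classifying it \cite[Theorem 1.1]{GHN}, so its formation preserves colimits. Thus $\cE\op\simeq\int^K\cC(K)\times(\Proj_{/K})\op$, and
\[
	\Psh(\cE)\simeq\int_K\Fun\big(\cC(K),\Psh(\Proj_{/K})\big).
\]
By definition, $\Fun\cts(\cC,\IPyk(\cS))$ is the same end with $\Psh(\Proj_{/K})$ replaced by $\Pyk(\cS)_{/K}$. The latter is the full subcategory of presheaves that carry finite coproducts to products. So the continuous functors correspond to those presheaves on $\cE$ that carry partitions to products.
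\end{proof}

\begin{construction}\label{con:j}
The functor $(-)\disc\colon\cS_\pi\to\Pyk(\cS)$ is adjoint to a continuous functor $\cS_\pi\disc\to\IPyk(\cS)$. Together with the exodromy equivalence, it yields
\[
	\iota\colon\cX_0\simeq\Fun\cts(\cC,\cS_\pi\disc)\longrightarrow\Fun\cts(\cC,\IPyk(\cS))\simeq\Psh_\Sigma(\cE).
\]
For a point $x$ we have $\iota F(x)\simeq F_x$, naturally in $F$ and $x$. More generally, let $F$ come from $F_i\colon\cC_i\to\cS_\pi$, and suppose that the image of $x\in\cC(K)$ in $\cC_i\disc(K)$ is constant with value $c\in\cC_i$. Then $x$ is sent to the pyknotic space $F_i(c)\disc\times K$ over $K$, so that
\begin{equation}\label{eq:local}
	\iota F(K',f^*x)\simeq F_i(c)\disc(K'),
\end{equation}
naturally in $F_i$ and in $f\colon K'\to K$. For fixed $i$, any object of $\cE$ has a partition whose pieces satisfy this constancy assumption.

In particular $F\mapsto\iota F(e)$ is left exact with tiny values for every $e\in\cE$, because this holds for $Z\mapsto Z\disc(K)$. We may therefore define a functor
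\[
	j\colon\cE\longrightarrow\Pro(\cX_0),\qquad \map(je,F)=\iota F(e)\quad\text{for }F\in\cX_0.
\]
It preserves finite coproducts, since each $\iota F$ lies in $\Psh_\Sigma(\cE)$. For a point $x$ and a pro-object $T$ we have $\map(jx,T)\simeq T_x$.
\end{construction}

We come to the observation on which the proof rests.

\begin{proposition}\label{prop:points}
Every tiny family of points has a coproduct in $\cE$, and $j$ preserves it. Every object of $\cE$ is a retract of such a coproduct.
\end{proposition}
\begin{proof}
Let $A$ be a tiny set. By Lemma~\ref{lem:beta}, restriction gives $\cC(\beta A)\simeq\lim_i\cC_i^A\simeq\cC(*)^A$. So any family of points indexed by $A$ has the form $(x(a))_{a\in A}$ with $x\in\cC(\beta A)$. By \eqref{eq:maps} and the universal property of $\beta A$,
\begin{align*}
	\map_\cE\big((\beta A,x),(L,y)\big)&\simeq\coprod_{f\colon A\to L}\ \prod_{a\in A}\map_{\cC(*)}\big(y(f(a)),x(a)\big)\\
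	&\simeq\prod_{a\in A}\map_\cE\big(x(a),(L,y)\big).
\end{align*}
Thus $(\beta A,x)$ is the coproduct of the $x(a)$.

To see that $j$ preserves this coproduct, it suffices to map into objects $F\in\cX_0$. So we need $\iota F(\beta A,x)\to\prod_a\iota F(x(a))$ to be an equivalence. After splitting $A$ into finitely many pieces, \eqref{eq:local} identifies this map with $Z\disc(\beta A)\to Z^A$ for a $\pi$-finite space $Z$. Lemma~\ref{lem:beta} applies again.

Finally, let $(K,x)\in\cE$ and let $A$ be the underlying set of $K$. The surjection $r\colon\beta A\to K$ has a section because $K$ is extremally disconnected. Hence $(K,x)$ is a retract of $(\beta A,r^*x)$.
\end{proof}

\begin{proposition}\label{prop:ff}
The functor $j$ is fully faithful.
\end{proposition}
\begin{proof}
We start with maps between points. The functor $\cC(*)\to\Fun(\cX_0,\cS)$ that sends a point to its stalk functor is, by \eqref{eq:exodromy}, the limit of the functors
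\[
	\cC_i\longrightarrow\Fun\big(\Fun(\cC_i,\cS_\pi),\cS\big),\qquad c\longmapsto\mathrm{ev}_c.
\]
These are fully faithful by the Yoneda lemma, as $\mathrm{ev}_c$ is corepresented by the object $\map_{\cC_i}(c,-)$ of $\Fun(\cC_i,\cS_\pi)$. So $j$ is fully faithful on points.

Now consider $\map_\cE(e,e')\to\map(je,je')$ in general, and write $e'=(L,y)$. By Proposition~\ref{prop:points} we may assume that $e$ is a point $x$. In the commutative square
\[
\begin{tikzcd}
	\coprod_{l\in L}\map_\cE(x,y(l)) \arrow[r] \arrow[d] & \map_\cE(x,(L,y)) \arrow[d]\\
	\coprod_{l\in L}\map(jx,jy(l)) \arrow[r] & \map(jx,j(L,y))
\end{tikzcd}
\]
the left map is an equivalence by the first paragraph, and the top map is one by \eqref{eq:maps}. It remains to treat the bottom map.

For $U\subseteq L$ clopen, put $M(U)=\map(jx,j(U,y|_U))$. Both $j$ and the stalk at $x$ preserve finite coproducts, so $M$ carries partitions to disjoint unions. In particular each $M(U)$ is a union of components of $M(L)$. For a given component, the sets $U$ such that $M(U)$ contains it form an ultrafilter of clopen subsets. They are therefore the clopen neighborhoods of a unique $l\in L$. This shows that
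\[
	M(L)\simeq\coprod_{l\in L}\ \lim_{U\ni l}M(U).
\]
For any space $Z$ we have $\colim_{U\ni l}Z\disc(U)\simeq Z$. So \eqref{eq:local} gives $\colim_{U\ni l}\iota F(U,y|_U)\simeq\iota F(y(l))$ for all $F\in\cX_0$, which says that $jy(l)\simeq\lim_{U\ni l}j(U,y|_U)$. Hence $\lim_{U\ni l}M(U)\simeq\map(jx,jy(l))$, as required.
\end{proof}

\section{The Proof of Theorem~\ref{thm:main}}

We first compare covering families in $\Pro(\cX_0)$ with partitions in $\cE$.

\begin{lemma}\label{lem:covers}
Let $T\in\Pro(\cX_0)$.
\begin{enumerate}
	\item There is an effective epimorphism $je\to T$ with $e\in\cE$.
	\item Let $\{T_k\to T\}$ be a finite covering family, let $e\in\cE$ and let $t\colon je\to T$ be a morphism. Then there is a partition $e\simeq\coprod_ke_k$ such that $t|_{je_k}$ lifts to $T_k$ for every $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:points}, if $e=\coprod_{a\in A}x(a)$ is a tiny coproduct of points, then
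\[
	\map(je,T)\simeq\prod_{a\in A}T_{x(a)}.
\]
For (1), choose a point $x$ in each equivalence class and an element in each component of $T_x$. These choices form a tiny family. The resulting morphism $je\to T$ is surjective on stalks, so it is an effective epimorphism by Proposition~\ref{prop:epis}.

For (2), the claim passes from $e$ to its retracts, since partitions can be pulled back. So we may assume that $e=\coprod_{a\in A}x(a)$ and $t=(t_a)_{a\in A}$. The covering family is jointly surjective on stalks, so we can write $A=\coprod_kA_k$ such that $t_a$ lifts to $(T_k)_{x(a)}$ for all $a\in A_k$. Take $e_k=\coprod_{a\in A_k}x(a)$.
\end{proof}

\begin{recollection}\label{rec:connective}
A morphism of presheaves on a site sheafifies to an effective epimorphism if and only if it is \emph{locally surjective}. This means that each section of the target lifts, up to homotopy, on the members of some covering family. A morphism in an $\infty$-topos is $\infty$-connective if and only if it and all its iterated diagonals are effective epimorphisms \cite[Proposition 6.5.1.18]{HTT}. In particular, left exact left adjoints preserve $\infty$-connective morphisms. Hypersheaves are the sheaves that are local for these morphisms \cite[\S 6.5.2]{HTT}.
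\end{recollection}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:cts} we have to identify $\cX\pyk$ with $\Psh_\Sigma(\cE)$. Consider the left exact functor
\[
	q=L_\Sigma\circ j^*\colon\Psh(\Pro(\cX_0))\longrightarrow\Psh_\Sigma(\cE).
\]
Its right adjoint is given by right Kan extension $j_*$, which is fully faithful by Proposition~\ref{prop:ff}.

\emph{The functor $j_*$ takes values in $\cX\pyk$.} Let $h_T$ be the presheaf represented by a pro-object $T$, and let $R\subseteq h_T$ be a covering sieve. The monomorphism $j^*R\to j^*h_T$ is locally surjective by Lemma~\ref{lem:covers}(2). Hence $q$ inverts $R\to h_T$, and by adjunction $j_*G$ is a sheaf for every $G\in\Psh_\Sigma(\cE)$. The restriction of $q$ to sheaves is then a left exact left adjoint. Its target is hypercomplete, so it inverts $\infty$-connective morphisms. By adjunction again, $j_*G$ is a hypersheaf.

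\emph{The functor $q$ is conservative on $\cX\pyk$.} Let $u\colon H\to H'$ be a morphism of hypersheaves such that $q(u)$ is an equivalence, and let $s\in H'(T)$. Choose an effective epimorphism $je\to T$ by Lemma~\ref{lem:covers}(1). Since $j^*u$ is locally surjective, there is a partition $e\simeq\coprod_ke_k$ such that each $s|_{je_k}$ lifts to $H$. The family $\{je_k\to T\}$ is covering, so $u$ is an effective epimorphism of sheaves. As $q$ is left exact, the same argument applies to the iterated diagonals of $u$. So $u$ is an $\infty$-connective morphism between hypersheaves, and hence an equivalence.

A conservative functor with a fully faithful right adjoint is an equivalence. We conclude that
\[
	q\colon\cX\pyk\xrightarrow{\ \simeq\ }\Psh_\Sigma(\cE)\simeq\Fun\cts(\cC,\IPyk(\cS)).
\]
Finally, $q$ inverts hypersheafification maps because $j_*$ takes values in hypersheaves. So the object of $\cX\pyk$ defined by $F\in\cX_0$ is sent to $L_\Sigma j^*h_F\simeq\iota F$. This means that $q$ extends the exodromy equivalence.
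\end{proof}

\begin{remark}
For $T=\lim_\alpha T_\alpha$ we have $j^*h_T\simeq\lim_\alpha\iota T_\alpha$. The inverse equivalence $j_*$ therefore sends $G$ to the hypersheaf $T\mapsto\map(\lim_\alpha\iota T_\alpha,G)$. This is the functor used in \cite[\S 4]{Wolf}, so the two proofs produce the same equivalence. Since $j^*j_*G\simeq G$, we also see that on hypersheaves $q$ is simply restriction along $j$.
\end{remark}

\section{Local Contractibility}

The proof also exhibits explicit weakly contractible generators of $\cX\pyk$; compare \cite[\S 5]{Wolf} and \cite[Proposition 4.2.8]{BS}.

\begin{corollary}
For a tiny family of points $(x(a))_{a\in A}$, let $P\in\cX\pyk$ be the object defined by the coproduct $\coprod_a jx(a)$ in $\Pro(\cX_0)$. Then $\map(P,-)$ preserves sifted colimits. Every object of $\cX\pyk$ admits a cover by objects of this form.
\end{corollary}
\begin{proof}
By Propositions~\ref{prop:points} and~\ref{prop:ff}, the equivalence $q$ carries $P$ to the presheaf represented by $\coprod_ax(a)\in\cE$. Sifted colimits in $\Psh_\Sigma(\cE)$ are computed objectwise \cite[Proposition 5.5.8.10]{HTT}, which gives the first claim. Every object of $\Psh_\Sigma(\cE)$ is covered by representables, and each of these is a retract of some $q(P)$.
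\end{proof}

\end{document}
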